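# The Folkman graph needs five pages because K₅ is not planar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alam, Bekos, Gronemann, Kaufmann and Pupyrev disproved the Bernhart–Kainen conjecture by showing that the Folkman graph, which is 4-regular and bipartite, has dispersable book thickness five. Their proof is a long analysis of forbidden patterns. We give a short, self-contained proof. In a four-page embedding the vertex order would have to be an Euler tour of K₅, and the pages would then give a plane drawing of K₅.

## 1. Introduction

Place the vertices of a graph G on a circle and draw its edges as chords. Two edges *conflict* if they cross or share an endpoint. The *dispersable book thickness* dbt(G) is the least number of colours (*pages*), over all placements, with which the edges can be coloured so that conflicting edges get different colours. Bernhart and Kainen [3] conjectured that dbt(G) = k for every k-regular bipartite graph G.

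The *Folkman graph* F [5] is built from five *letters* a, b, c, d, e, which we regard as the vertices of K₅. The letter a has two vertices A, A′, called its *twins*, and likewise for the other letters. Each unordered pair of letters, such as {a, b}, has one vertex ab, called a *connector*, adjacent to A, A′, B, B′. We call ab both an *a-connector* and a *b-connector*. The graph F is connected, bipartite and 4-regular.

**Theorem** (Alam, Bekos, Gronemann, Kaufmann and Pupyrev [1, Theorem 1]). *dbt(F) = 5.*

**Previous work.** The only combinatorial proof I know is that of Alam et al. In [1] it uses four lemmas and then excludes eight forbidden patterns, several of them by nested case distinctions in which edges are coloured one at a time. Two remaining arrangements are then treated separately.

The paper [1] also gives a cubic counterexample, the Gray graph, verified by a SAT solver, and a positive result for planar graphs. Those are separate results and are not reproved here. The journal version [2] shows that dbt is unbounded on regular bipartite graphs of fixed degree. Seka and Szeider [7] recently found a 5-regular counterexample on 16 vertices by computer search. Neither of these later results determines dbt(F).

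**What is new.** The contribution is a simpler proof of the theorem. It has three steps.

1. A single counting lemma controls the arcs between twins (Section 2). We use it to show that every pair of twins splits its four connectors evenly (Section 3).
2. A parity argument shows that the circle is an Euler tour of K₅ (Section 4).
3. The colouring then makes K₅ planar (Section 5).

There is no list of forbidden patterns, no edge-by-edge colouring and no computation. The only outside fact used is that K₅ is not planar.

Some preliminary observations are known, and all are proved again here. The alternation of twins and connectors is due to Overbay [6]. Lemma 2, statement (B2), part of Lemma 3 and the easy case of Lemma 6 appear in some form in [1]. Drawing the chords of an Euler tour on the two sides of a circle is a classical device from the theory of Gauss codes. Hamiltonian cycles of F that come from Euler tours are discussed by Eppstein [4].

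## 2. A counting lemma

Suppose, for a contradiction, that F has a placement and a valid colouring with four colours. Every vertex then has exactly one edge of each colour.

We write (u, v) for the set of vertices strictly between u and v, going clockwise. "Next to" refers to the circle, while "neighbour" and "adjacent" refer to F. In a displayed order, entries with no dots between them are next to each other.

Edges of the same colour do not conflict, so:

> **(M)** If the edge uv has colour i, then the edges of colour i match the vertices of (u, v) among themselves.

In particular, (u, v) has even size for every edge uv. Since F is connected and bipartite, **twins and connectors alternate around the circle**.

The *arcs* of the letter a are (A, A′) and (A′, A).

**Lemma 1.** *Suppose an arc X of a contains exactly j of the a-connectors. Then each of these has at least j − 1 neighbours in X, and every other vertex of X has at least j neighbours in X.*

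*Proof.* Let X = (A, A′) and v ∈ X. For each a-connector x ≠ v in X, choose the edge xA′ if x comes before v, and the edge Ax if x comes after v. The chosen edges pairwise conflict, so they have different colours. By (M), the edges of these colours at v end in X. ∎

An a-connector has only two neighbours besides A and A′, so j ≤ 3. The arcs of a therefore split the a-connectors as 2 + 2 or as 1 + 3. In the first case we call a *balanced*. For an arc X of a balanced letter a, Lemma 1 gives:

> **(B1)** Every vertex of X that is not an a-connector has at least two neighbours in X.
>
> **(B2)** If ab ∈ X, then X contains a twin of b. In particular, X contains twins of two different letters.

Call a *close* if one of its arcs consists of a single vertex, and this vertex is an a-connector.

**Lemma 2.** *Every letter is balanced or close.*

*Proof.* Suppose one arc X of a contains ab, and the other arc Y contains ac, ad, ae. By Lemma 1, all twins of c, d, e lie in Y, and every vertex of Y has at most one neighbour in X. If X contains no twin, then a is close.

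Suppose instead that B ∈ X. The arc X contains at most two twins, hence at most three connectors. So Y contains a b-connector, and this forces B′ ∈ Y. Now X consists of B and two connectors. Both are adjacent to B: one is ab, and the other has a neighbour in X by Lemma 1. Hence B′ has two neighbours in X, a contradiction. ∎

## 3. No letter is close

Suppose that a is close. Name the other letters so that the clockwise order is

  A, ab, A′, …, ac, …, ad, …, ae, … .

Call x = ab the *inner connector* of a, and y = ad its *middle connector*. The sets L = (A′, y) and R = (y, A) are the *wings* of a. Reflecting the circle exchanges L with R, A with A′, and c with e. The middle connector is not next to A or A′. We also have:

> **(W)** A letter other than d that has a twin in each wing is balanced.

Indeed, one arc of such a letter contains A. The other contains y, which is not one of its connectors. So the letter is not close.

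Lemmas 3 and 4 are stated for a, but after renaming they apply to every close letter.

**Lemma 3.** *The wing R contains twins of b and e. The wing L contains twins of b and c.*

*Proof.* By symmetry it suffices to treat R. Put z = ae. By (M), applied to yA, the connector z has a neighbour in R, and this is a twin of e. If R contained no twin of b, then B, B′ ∈ L, and the five edges xB, xB′, xA′, A′y, A′z would pairwise conflict. ∎

**Lemma 4.** *The other letter d of the middle connector y is close, and y is next to a twin of d. More precisely, up to reflection the order is*

  A, x, A′, …, m, …, w, …, D, v, D′, y, …,  (1)

*where m, w, v are bd, cd, de in some order.*

*Proof.* An edge between L and R crosses both yA and yA′, so it has the colour of yD or of yD′. Only four edges of these two colours meet {D, D′}. If D and D′ lay in different wings, each of bd, cd, de would supply such an edge, making five together with yD and yD′. So, after reflecting if necessary, A′, D, D′, y occur in this order. By Lemma 3 we may name the twins so that B′, E′ ∈ R.

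Suppose B ∈ (D, y). Then b is balanced by (W). But y lies in the arc (B, B′) and has no neighbour there except possibly D′, contrary to (B1). Thus B ∉ (D, y), and in the same way E ∉ (D, y). So the only twins that can lie in (D, D′) are those of c. By (B2) and Lemma 2, d is close. Since (D′, D) contains A, the arc (D, D′) is a single d-connector v.

No edge joins {D′} ∪ (D′, y) to R ∪ {A}, because it would conflict with all four edges at y. Hence R contains no d-connector. Also, a connector in (D′, y) is adjacent to none of A, B′, E′, so it can only be cd. If cd ∈ (D′, y), then (D′, y) is a wing of d, and by alternation it contains just one twin. This contradicts Lemma 3. So (D′, y) is empty, and the two remaining d-connectors lie in (A′, D). ∎

**Lemma 5.** *Every letter is balanced.*

*Proof.* Otherwise some letter a is close, and we have the order (1). The letter d is close, with middle connector m. By Lemma 4 applied to d, the other letter of m is close and has a twin next to m, hence in L. Both b and e have twins in R, so by (W) this letter is c. Thus m = cd and {v, w} = {bd, de}.

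By Lemma 3 applied to d, the wing (m, D) contains twins of b and e. So b and e are balanced by (W), and only twins of c can lie in (A′, m). Since c is close and has a twin next to m, the first two twins after A′ are those of c.

Now apply Lemma 4 to c. Since b and e are balanced, the middle connector of c is cd or ac. It is not cd, which is next to a twin of c. So it is ac, and ac is next to a twin of a. As ac ∈ L, it comes immediately after A′. But then it too is next to a twin of c, a contradiction. ∎

## 4. The circle is an Euler tour of K₅

From now on, (B1) and (B2) hold for both arcs of every letter.

**Lemma 6.** *Let X be an arc of a, and let b ≠ a. The number of b-connectors in X is twice the number of twins of b in X.*

*Proof.* Let Y be the other arc of a. If X and Y each contain a twin of b, then each contains two b-connectors by (B1). By symmetry it remains to show that if B, B′ ∈ X, then Y contains no b-connector.

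Suppose that Y contains one. By (B2) it is not ab, so call it bd. By (B1), D, D′ ∈ Y. So b has an arc X′ ⊂ X, and d has an arc Y′ ⊂ Y. By (B2), each of X′ and Y′ contains a twin of c and a twin of e. By (B1), each then contains two c-connectors, so one of them contains ac. But ac has only one neighbour there, contrary to (B1). ∎

In particular, **every letter has an even number of connectors in every arc of every letter**.

The ten twins cut the circle into ten *gaps*, each containing one connector. A gap *joins* the letters of the twins at its two ends.

**Lemma 7.** *Every two letters are joined by exactly one gap.*

*Proof.* By (B2), any three successive twins belong to different letters. So each gap joins two different letters. Moreover, if two gaps both join a and b, then up to renaming the order is

  A, z, B, …, A′, z′, B′, …  or  A, z, B, …, B′, z′, A′, … .

In either case, the connectors lying in exactly one of (A, A′) and (B, B′) are z and z′. By parity, every letter occurs in both or neither of z and z′. This is impossible for distinct connectors. So the ten gaps join ten different pairs of letters. ∎

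Thus the gaps are the edges of K₅, and the circle traverses them as an Euler tour.

**Lemma 8.** *Both connectors next to a twin are adjacent to it.*

*Proof.* Write the twins and connectors of a in clockwise order as

  A, …, x₁, …, x₂, …, A′, …, x₃, …, x₄, … .

By symmetry it suffices to show that (A, x₁) is empty. Put I = (A, x₁) ∪ (A′, x₃). If one twin of another letter lies in I, then so does the other. Otherwise an arc of that letter would contain no twin of a and one or two a-connectors, or else one twin of a and three or four a-connectors. Both contradict Lemma 6.

Let S be the set of letters whose twins lie in I, and suppose S ≠ ∅. Since (x₁, x₂) contains a twin, |S| ≤ 3. So one of the sets S and S ∪ {a} has two or three letters; call it T. The twins of T form at most two blocks of successive twins, so at most four gaps join T to its complement. But Lemma 7 gives 2·3 = 6 such gaps. Hence S = ∅, and by alternation I is empty. ∎

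## 5. Proof of the theorem

**Four pages are impossible.** For each letter a, fix one twin A. By Lemma 8, the two connectors next to A′ are a-connectors. Let P(a) be the pair of colours on the two edges from A to these connectors.

Suppose that the twins of a and b interleave, say in the order A, B, A′, B′. Let p be a connector next to A′, and q a connector next to B′. Either p = q, or A, B, p, q occur in this order. In both cases Ap and Bq conflict. So P(a) and P(b) are disjoint. There are only four colours, so exactly one of P(a) and P(b) contains colour 1.

For each letter a, join A to A′ by a curve. Draw it inside the circle if 1 ∈ P(a), and outside otherwise. Two curves on the same side never have interleaving ends, so all five can be drawn disjointly. Together with the circle they form a plane graph on the ten twins. By Lemma 7, contracting the five curves gives K₅. This is impossible, so dbt(F) ≥ 5.

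**Five pages suffice.** Place the vertices at positions 0, 1, …, 19 in the order

  A, ae, E′, be, B, ab, A′, ac, C, bc, B′, bd, D, cd, C′, ce, E, de, D′, ad.

For i = 0, …, 4, the twins at positions 4i and 4i + 6 have neighbours 4i − 1, 4i + 1, 4i + 5 and 4i + 7, all modulo 20. Distribute these 40 edges as follows.

| Page | Edges |
|---|---|
| 1 | 0–1, 2–3, 4–11, 5–10, 6–7, 8–9, 12–19, 13–18, 14–15, 16–17 |
| 2 | 2–17, 3–16, 4–5, 8–15, 9–14, 10–11, 12–13, 18–19 |
| 3 | 0–19, 1–16, 2–15, 3–10, 4–9, 5–6, 7–8, 11–12, 13–14, 17–18 |
| 4 | 0–5, 1–2, 3–4, 6–19, 7–14, 8–13, 9–10, 15–16 |
| 5 | 0–7, 1–6, 11–18, 12–17 |

In each row, any two of the intervals are disjoint or strictly nested, so no two edges on a page conflict. Hence dbt(F) = 5. ∎

## References

1. J. Md. Alam, M. A. Bekos, M. Gronemann, M. Kaufmann and S. Pupyrev, On dispersable book embeddings, *Proc. WG 2018*, LNCS 11159, 1–14. Numbering refers to arXiv:1803.10030.
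2. J. Md. Alam, M. A. Bekos, V. Dujmović, M. Gronemann, M. Kaufmann and S. Pupyrev, On dispersable book embeddings, *Theoret. Comput. Sci.* 861 (2021), 1–22.
3. F. Bernhart and P. C. Kainen, The book thickness of a graph, *J. Combin. Theory Ser. B* 27 (1979), 320–331.
4. D. Eppstein, Hamiltonian cycles in subdivided doubles, arXiv:2510.18359 (2025).
5. J. Folkman, Regular line-symmetric graphs, *J. Combin. Theory* 3 (1967), 215–232.
6. S. Overbay, *Generalized Book Embeddings*, Ph.D. thesis, Colorado State University, 1998.
7. D. Seka and S. Szeider, Neurosymbolic discovery of algebraic graph constructions, arXiv:2608.08118 (2026).
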